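\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
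\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Hochster's Theta Pairing and Lifting to Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D07, 13C14, 14C25, 14D15}
\keywords{Theta pairing, rigidity of Tor, matrix factorizations, lifting of algebraic cycles, Noether--Lefschetz locus}

\begin{abstract}
For every prime $p$ and every odd $n\geq 5$, we construct $n$-dimensional graded hypersurfaces of characteristic $p$, with isolated singularity, on which Hochster's $\theta$ pairing has arbitrarily large rank, although $\theta$ vanishes identically on every graded lift to characteristic zero. Geometrically, these are smooth projective hypersurfaces with many primitive algebraic classes, none of whose lifts has any. Rigidity of $\Tor$ fails over these rings and holds over all of their graded lifts. The examples come from a theorem that determines which classes lift, for the generic hypersurface of large degree through a given smooth subvariety of middle dimension. As an application, we show that the lifting hypothesis under which Celikbas and Walker prove the positivity of $\theta$ in characteristic $p$ can fail for every matrix factorization on which $\theta$ is non-zero.
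\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let
$$
R=F[x_0,\dots,x_n]/(f),
$$
where $f$ is a form of degree $d$ such that $X=\Proj(R)$ is smooth. If $M$ and $N$ are finitely generated $R$-modules, then Hochster's invariant \cite{Ho1}
$$
\theta^R(M,N)=\len \Tor^R_{2i}(M,N)-\len\Tor^R_{2i+1}(M,N)\qquad (i\gg 0)
$$
is defined, and it extends to a symmetric bilinear form on the rational Grothendieck group $G(R)_\QQ$. By a theorem of Dao \cite[2.8]{Da}, a pair with $\theta^R(M,N)=0$ is $\Tor$-rigid: once one of the modules $\Tor^R_i(M,N)$ is zero, so are all the later ones.

Moore, Piepmeyer, Spiroff and Walker \cite{MPSW} proved that $\theta^R=0$ when $n$ is even. When $n=2m+1$ and $F$ is algebraically closed, they obtained the formula
\begin{equation}\label{formula}
\theta^R(M,N)=\left(\int_X a\, h^m\right)\left(\int_X b\, h^m\right)-d\int_X a\,b
\end{equation}
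for graded modules $M$ and $N$ \cite[Theorem 3.3]{MPSW}. Here $h$ is the hyperplane class, and $a,b\in H^{2m}(X,\QQ_\ell(m))$ are the $m$-th Chern characters of the sheaves associated to $M$ and $N$. So $\theta^R$ is a multiple of the intersection form on primitive algebraic classes. In characteristic zero, Hodge theory then shows that $(-1)^{m+1}\theta^R$ is positive semi-definite. The same is conjectured in general \cite[Conjecture 3.6]{MPSW}, \cite[Conjecture 3.1]{DK}; for the rings above, this is part of Grothendieck's Hodge standard conjecture. See \cite{BW} and \cite{Wa} for results beyond the graded case.

Celikbas and Walker \cite{CW} showed that $\theta$ is constant in flat families, and used this to carry the inequality into characteristic $p$. Their result \cite[Corollary 4.5]{CW} applies to a matrix factorization of $f$ that lifts to a matrix factorization of \emph{some} form $\tf$ over \emph{some} discrete valuation ring of characteristic zero. They construct such lifts for modules of rank one, and they point out that there are no non-free maximal Cohen--Macaulay modules of rank one when $n\geq 4$.

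This leaves the question of how far the method reaches. One has a good deal of freedom in applying it. The form $f$ always lifts, in many ways; the lift may be chosen to suit the module, and may be arbitrarily ramified; and the module may be replaced by any other one whose class is a non-zero multiple of the original class modulo the kernel of $\theta$. For divisors there are positive results. Deligne \cite{De} proved that a K3 surface lifts together with any given line bundle. Urbanik and Yang \cite{UY} proved that, for $p\gg 0$, every line bundle on a general surface of degree $d$ in $\PP^3$ is liftable. On the negative side, it is known that a \emph{particular} lift can have fewer algebraic classes than its special fiber; see \cite{MP} and \cite{CS}. Such results leave open the possibility that another lift does better.

The purpose of this article is to show that all lifts can fail at once, and for all classes at once. For each prime $p$, each odd $n\geq 5$ and all large $d$, we find a form $f$ of degree $d$ in characteristic $p$ such that $\theta^R\neq 0$, while every lift of $X$ to characteristic zero has only the algebraic classes that come from projective space. See Corollary \ref{examples}. In other words, the Noether--Lefschetz locus in characteristic $p$ is not contained in the reduction of the Noether--Lefschetz locus in characteristic zero. Over these rings, $\theta$ vanishes on every module that lifts along a graded lift of $R$, and $\Tor$-rigidity fails although it holds over every such lift.

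The examples are obtained from Theorem \ref{main}. Let $Z\subset \PP^{2m+1}$ be smooth of dimension $m$, and let $X$ be the generic hypersurface of large degree containing $Z$. The theorem implies that the primitive classes on $X$ which come from lifts of $X$ span exactly the same space as the classes of the liftable components of $Z$. We apply it to the non-liftable varieties of van Dobben de Bruyn \cite{vD}. The principle that a liftable variety can inherit an obstruction from a subvariety is familiar from the study of blow-ups \cite{LS}. The difficulty here is that a lift of the \emph{class} of $Z$, or of a multiple of it, has no evident connection with a lift of $Z$. We bridge this gap with Otwinowska's theorem on Hodge loci of small codimension \cite{Ot1}, \cite{Ot2}. It is applicable because every lift of the generic form through $Z$ has coefficients of very large transcendence degree.

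Our results do not decide the positivity conjecture; they show that it cannot be reduced to characteristic zero by lifting the hypersurface along with the class. The ground field of the examples is transcendental over $\FF_p$. Over finite fields we prove only the bounded statement in Corollary \ref{finite}.

\section{Main Theorem}

Fix a prime $p$, an integer $m\geq 1$ and a prime $\ell\neq p$. Set $n=2m+1$ and $k=\overline{\FF}_p$. We write $x$ for the list of variables $x_0,\dots,x_n$. Homological equivalence refers to $\ell$-adic cohomology with rational coefficients, over an algebraically closed field.

\begin{defn}\label{lift}
Let $E$ be a field of characteristic $p$. Let $V$ be a discrete valuation ring (dvr) whose field of fractions $K$ has characteristic zero and whose residue field $\kappa$ is an extension of $E$.
\begin{enumerate}
\item A {\em lift} over $V$ of a closed subscheme $Y\subset\PP^n_E$ is a $V$-flat closed subscheme of $\PP^n_V$ with special fiber $Y\otimes_E\kappa$. We call $Y$ {\em liftable} if it has a lift over some such $V$.
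\item A {\em lift} over $V$ of a form $f\in E[x]$ is a form $\tf\in V[x]$ of the same degree whose image in $\kappa[x]$ is $f$.
\end{enumerate}
\end{defn}

No condition is placed on the ramification of $V$ or on the size of $\kappa$. We may always enlarge $\kappa$, since every extension of the residue field of a dvr is induced by an extension of dvrs \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}.

\begin{rmk}
Suppose $m\geq 2$ and $X\subset \PP^n_E$ is a smooth hypersurface. Then every flat proper scheme over a complete dvr with special fiber $X$ is a hypersurface, and so arises from (2). Indeed, $\cO_X(1)$ lifts because $H^2(X,\cO_X)=0$, and its sections lift because $H^1(X,\cO_X(1))=0$.
\end{rmk}

For the rest of this section, let
$$
Z=Z_1\sqcup\dots\sqcup Z_s\subset \PP^n_k
$$
be a non-empty disjoint union of smooth connected subvarieties of dimension $m$. Set $e_i=\deg Z_i$ and $e=\sum_i e_i$. Let $I$ and $I_i$ be the homogeneous ideals of $Z$ and $Z_i$, and choose $d_0$ such that $\cI_Z(d_0)$ is globally generated.

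\begin{defn}\label{generic}
Let $g_1,\dots,g_N$ be a basis of the space $I_d$ of forms of degree $d$ vanishing on $Z$. Let $F$ be an algebraic closure of the rational function field $k(t_1,\dots,t_N)$. The {\em generic form of degree $d$ through $Z$} is
$$
f=t_1g_1+\dots+t_Ng_N\in F[x].
$$
We set $R=F[x]/(f)$ and $X=\Proj(R)$.
\end{defn}

\begin{rmk}\label{smooth}
If $d>d_0$, then $X$ is smooth. At a point outside $Z$, the forms in $I_d$ have arbitrary first-order jets, so being singular there imposes $n+1$ conditions. At a point of $Z$, they generate the conormal space, so being singular there imposes $m+1$ conditions. As $n+1>\dim\PP^n$ and $m+1>\dim Z$, the singular members of $I_d$ lie in a proper closed subset.
\end{rmk}

Here is our main result.

\begin{thm}\label{main}
There is an integer $d(Z)$ such that the following hold for every $d\geq d(Z)$, where $f$ is the generic form of degree $d$ through $Z$.
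\begin{enumerate}
\item Let $\tf$ be any lift of $f$, over any $V$, and let $\tX\subset\PP^n_{\overline K}$ be the hypersurface that it defines. Then every $m$-cycle on $\tX$ is homologically equivalent to a rational linear combination of $h^m$ and of subvarieties $W\subset \tX$, each of which is the geometric generic fiber of a lift of one of the $Z_i$.
\item Conversely, if $Z_i$ is liftable, then some lift of $f$ vanishes on a lift of $Z_i$.
\item The $s\times s$ matrix with entries $(-1)^{m+1}\theta^R(R/I_iR,\,R/I_jR)$ is positive definite.
\end{enumerate}
\end{thm}

The Hodge-theoretic input is the following theorem. Let $\cV_d$ be the variety of forms of degree $d$ in $x$ that define smooth hypersurfaces. For $g\in\cV_d(\CC)$, write $X_g$ for the hypersurface. Given a simply connected neighborhood $U$ of $g$ and a primitive class $\lambda\in H^{2m}(X_g,\CC)$, let $\mathcal N_{\lambda,U}\subset U$ be the analytic set of points where the parallel transport of $\lambda$ lies in the $m$-th step of the Hodge filtration.

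\begin{thm}[Otwinowska]\label{otw}
For every positive integer $b$ there is an integer $D(m,b)$ with the following property. Suppose that $d\geq D(m,b)$, that $\lambda\in H^{2m}(X_g,\CC)$ is a non-zero primitive class in the $m$-th step of the Hodge filtration, and that
$$
\operatorname{codim}(\mathcal N_{\lambda,U},U)\leq b\,\frac{d^m}{m!}.
$$
Then $X_g$ contains a non-empty reduced subscheme of pure dimension $m$ and degree at most $2b$. Moreover, this subscheme can be chosen so that $\lambda$ is a complex linear combination of the primitive parts of the classes of its irreducible components.
\end{thm}

This is \cite[Th\'eor\`eme 1]{Ot2}, for the ambient variety $\PP^{2m+1}$ and $\varepsilon=1$. The existence of the subscheme was proved earlier in \cite{Ot1}. Only that earlier part is needed for Corollaries \ref{examples} and \ref{local} and for Section \ref{MF}.

We prove Theorem \ref{main} in three steps. The first bounds the degrees of the cycles on a lift.

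\begin{prop}\label{bounded}
For $d\gg0$ the following holds. If $\tX$ is as in Theorem \ref{main}(1), then every $m$-cycle on $\tX$ is homologically equivalent to a rational linear combination of $h^m$ and of integral subvarieties of $\tX$ of dimension $m$ and degree at most $2(e+1)$.
\end{prop}

\begin{proof}
The Hilbert polynomial of $Z$ has leading term $e\,d^m/m!$. So we may assume that $d>d_0$, that $d\geq D(m,e+1)$, and that
\begin{equation}\label{codim}
\dim\cV_d-N\leq (e+1)\frac{d^m}{m!}.
\end{equation}
These conditions depend only on $Z$. By Remark \ref{smooth}, $\tX$ is smooth.

The coefficients of $f$ generate the field $k(t_1,\dots,t_N)$ over $k$. Hence some $N$ of them are algebraically independent over $\FF_p$. The corresponding coefficients of $\tf$ are algebraically independent over $\QQ$. Otherwise they would satisfy a polynomial relation with coprime integer coefficients, and its reduction modulo $p$ would be a non-trivial relation. Thus
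\begin{equation}\label{trdeg}
\trdeg_\QQ \QQ(\text{coefficients of }\tf)\geq N.
\end{equation}

Let $\zeta$ be an $m$-cycle on $\tX$. Choose a finitely generated $\overline\QQ$-subalgebra $A\subset \overline K$ that contains the coefficients of $\tf$, such that $\tf$ defines a smooth hypersurface over $A$ and the components of $\zeta$ come from $A$-flat closed subschemes of this hypersurface. Let $Y$ be the Zariski closure of the image of the resulting map
$$
\varphi\colon\Spec(A)\longrightarrow \cV_{d}\otimes\overline\QQ.
$$
By \eqref{trdeg}, we have $\dim Y\geq N$. After inverting an element of $A$, we may assume that $\varphi$ is a smooth morphism to the smooth locus of $Y$.

Let $L$ be the algebraic closure in $\overline K$ of the field of fractions of $A$. Fix an embedding $L\to\CC$. It defines a complex point $u$ of $\Spec(A)$; put $g=\varphi(u)$. Consider the primitive rational class
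$$
\lambda=[\zeta]-\frac{\deg\zeta}{d}\,h^m\in H^{2m}(X_g,\QQ).
$$
If $\lambda=0$ there is nothing to prove, so assume $\lambda\neq 0$.

Since $\zeta$ extends to a flat family of cycles over $A$, the parallel transport of $\lambda$ is algebraic at every complex point near $u$. Since $\varphi$ is a submersion to $Y(\CC)$, the locus $\mathcal N_{\lambda,U}$ therefore contains a neighborhood of $g$ in $Y(\CC)$. By \eqref{codim}, Theorem \ref{otw} applies with $b=e+1$. It expresses $\lambda$ as a linear combination of the primitive parts of the classes of integral subvarieties $W_j\subset X_g$ of dimension $m$ and degree at most $2(e+1)$. All of these classes are rational, so the coefficients may be taken to be rational.

The hypersurface $X_g$ is defined over the algebraically closed field $L$, and $W_j$ is a complex point of its Hilbert scheme. Replace $W_j$ by a general $L$-point of the Zariski closure of that point over $L$. The new subvariety is integral and has the same degree and the same cohomology class. So we may assume that all $W_j$ are defined over $L$. The relation between the classes of $\zeta$, $h^m$ and the $W_j$ holds in $\ell$-adic cohomology over $\CC$ by the comparison theorem. It then holds over $L$ and over $\overline K$, by invariance under extension of algebraically closed fields.
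\end{proof}

The second step shows that $X$ contains no unexpected subschemes from a bounded family. We have to allow non-reduced subschemes, because we must exclude the possibility that a multiple of $Z_i$ lifts.

\begin{lem}\label{unexpected}
Let $\cP$ be a finite set of polynomials. For $d\gg 0$ the following holds. If $F'$ is an extension field of $F$, and $T\subset X\otimes_FF'$ is a closed subscheme whose Hilbert polynomial is in $\cP$, then the ideal sheaf $\cI_Z\cO_T$ has finite support.
\end{lem}

\begin{proof}
Let $H$ be the Hilbert scheme over $k$ of the subschemes of $\PP^n$ with Hilbert polynomial in $\cP$. It is of finite type; put $\delta=\dim H$. We show that $d\geq d_0+\delta$ suffices. We may assume that $F'$ is algebraically closed.

Suppose that the support of $\cI_Z\cO_T$ has positive dimension. Since $\cI_Z(d_0)$ is globally generated, there is a form $g\in I_{d_0}$ whose image in $H^0(T,\cO_T(d_0))$ has support containing an integral curve $C$. If a form $a$ satisfies $ag=0$ on $T$, then $a$ vanishes on $C$. The homogeneous coordinate ring of $C$ has dimension at least $j+1$ in degree $j$. By considering the multiples of $g$, we see that the restriction map
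\begin{equation}\label{restriction}
I_d\otimes_kF'\longrightarrow H^0(T,\cO_T(d))
\end{equation}
has rank $\rho\geq d-d_0+1>\delta$.

Let $E\subset F'$ be the residue field of the point of $H$ determined by $T$. Then $\trdeg_kE\leq\delta$, and the map \eqref{restriction} is defined over $E$. The form $f$ lies in its kernel, because $T\subset X\otimes_FF'$. So $(t_1,\dots,t_N)$ lies in a linear space of dimension $N-\rho$ that is defined over $E$. This gives
$$
N=\trdeg_k k(t_1,\dots,t_N)\leq \delta+(N-\rho)<N,
$$
a contradiction.
\end{proof}

The third step removes embedded points. The argument is the one used for Hironaka's lemma.

\begin{lem}\label{hironaka}
Let $V$ be as in Definition \ref{lift}, with $\kappa\supset k$. Let $\cW\subset\PP^n_V$ be the closure of a geometrically integral subvariety of $\PP^n_K$ of dimension $m$, and let $T$ be the special fiber of $\cW$. If $\cI_Z\cO_T$ has finite support, then $\cW$ is a lift of one of the $Z_i$.
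\end{lem}

\begin{proof}
The scheme $\cW$ is integral and flat over $V$, and $T$ has pure dimension $m\geq 1$. Away from finitely many closed points, $T$ is a closed subscheme of $Z\otimes_k\kappa$. Hence $T$ is generically reduced, and $T_{\mathrm{red}}$ is a union of components of $Z\otimes_k\kappa$. By Zariski's connectedness theorem $T$ is connected, so $T_{\mathrm{red}}=Z_i\otimes_k\kappa$ for a single $i$.

Let $\nu\colon\cW'\to\cW$ be the normalization. It is finite, since a dvr of characteristic zero is excellent. At the generic point $\eta$ of $T$, the maximal ideal of $\cO_{\cW,\eta}$ is generated by a uniformizer of $V$. So $\cO_{\cW,\eta}$ is a dvr, and $\nu$ is an isomorphism over a neighborhood of $\eta$.

The special fiber $T'$ of $\cW'$ has pure dimension $m$, so each of its generic points lies over $\eta$. Thus $T'$ is irreducible and generically reduced. It has no embedded points, being a Cartier divisor on a normal scheme. Therefore $T'$ is integral, and $T'\to T_{\mathrm{red}}$ is finite and birational. As $T_{\mathrm{red}}$ is smooth, this map is an isomorphism.

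The finite morphism $\cW'\to\PP^n_V$ is thus a closed immersion on special fibers. By Nakayama's lemma and properness, it is a closed immersion. It follows that $\cW'=\cW$ and $T=Z_i\otimes_k\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The integral subvarieties of $\PP^n$ of dimension $m$ and degree at most $2(e+1)$, over algebraically closed fields of characteristic zero, have only finitely many Hilbert polynomials \cite[Lemme 2.5]{Gr}. Let $\cP$ be the set of these polynomials. Take $d$ so large that Proposition \ref{bounded} holds and that Lemma \ref{unexpected} holds for $\cP$.

Let $W\subset\tX$ be one of the subvarieties provided by Proposition \ref{bounded}. It is defined over a finite extension $K'$ of $K$. Choose a dvr $V'$ dominating $V$ with field of fractions $K'$, and let $\cW$ be the closure of $W$ in $\PP^n_{V'}$. The form $\tf$ vanishes on $\cW$, so $f$ vanishes on the special fiber $T$ of $\cW$. By flatness, the Hilbert polynomial of $T$ is in $\cP$. Lemma \ref{unexpected} shows that $\cI_Z\cO_T$ has finite support. By Lemma \ref{hironaka}, $\cW$ is a lift of some $Z_i$.

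(2) Take $d$ so large that $H^1(\PP^n_k,\cI_{Z_i}(d))=0$ for all $i$. Let $\cZ$ be a lift of $Z_i$ over $V$. After enlarging $V$, we may assume that $\kappa$ contains $F$, compatibly with the inclusions of $k$. The vanishing of $H^1$ implies that
$$
H^0(\PP^n_V,\cI_{\cZ}(d))\longrightarrow H^0(\PP^n_k,\cI_{Z_i}(d))\otimes_k\kappa
$$
is surjective. Any preimage of $f$ is a lift with the required property.

(3) The exact sequence
$$
0\to N_{Z_i/X}\to N_{Z_i/\PP^n}\to\cO_{Z_i}(d)\to 0
$$
of normal bundles gives
$$
\int_X[Z_i]^2=\sum_{j=0}^m(-d)^j\int_{Z_i}h^j\,c_{m-j}(N_{Z_i/\PP^n})=(-1)^me_i\,d^m+O(d^{m-1}).
$$
For $i\neq j$ we have $[Z_i][Z_j]=0$. Hence \eqref{formula} yields
$$
\theta^R(R/I_iR,\,R/I_jR)=
\begin{cases}
(-1)^{m+1}e_i\,d^{m+1}+O(d^m)&\text{if } i=j,\\
e_ie_j&\text{if } i\neq j.
\end{cases}
$$
After multiplication by $(-1)^{m+1}$, this matrix is positive definite for $d\gg0$.
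\end{proof}

\begin{rmk}\label{anyform}
The proof of (3) does not use that $f$ is generic. It applies to every form of degree $d\geq d(Z)$ that defines a smooth hypersurface containing $Z$.
\end{rmk}

\section{Some Consequences of the Main Theorem}

We first translate Theorem \ref{main} into a statement about modules. We use two further facts from \cite[Section 2]{MPSW}, valid for the homogeneous coordinate ring of any smooth hypersurface. The pairing $\theta$ is unchanged by extension of the ground field, and the rational Grothendieck group is spanned by the classes of graded modules.

\begin{defn}
A finitely generated $R$-module $M$ is {\em liftable} if there are a lift $\tf$ of $f$ over some $V$, and a finitely generated $V$-flat module $\tM$ over $V[x]/(\tf)$, such that $\tM\otimes_V\kappa\cong M\otimes_F\kappa$. Neither module is required to be graded.
\end{defn}

\begin{cor}\label{lattice}
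Let $f$ be the generic form through $Z$ of degree $d\geq d(Z)$. In the quotient of $G(R)_\QQ$ by the kernel of $\theta^R$, the classes of $R/I_1R,\dots,R/I_sR$ are linearly independent. The subspace spanned by the classes of all liftable modules has as a basis the classes of those $R/I_iR$ for which $Z_i$ is liftable.
\end{cor}

\begin{proof}
Independence follows from Theorem \ref{main}(3).

Suppose that $Z_i$ is liftable, and let $\cZ$ be a lift of $Z_i$ on which a lift $\tf$ of $f$ vanishes. For $t\gg0$, the module $\bigoplus_{j\geq t}H^0(\cZ,\cO_\cZ(j))$ is a $V$-flat lift of $(R/I_iR)_{\geq t}$. By \eqref{formula}, this truncation has the same class as $R/I_iR$ modulo the kernel of $\theta^R$.

Conversely, let $\tM$ be a finitely generated $V$-flat module over $B=V[x]/(\tf)$. Let $\pi$ be a uniformizer of $V$. The homomorphism
$$
G(B)\to G(B\otimes_V\kappa),\qquad [P]\mapsto[P/\pi P]-[(0:_P\pi)],
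$$
vanishes on modules that are killed by a power of $\pi$. So it factors through $G(B\otimes_VK)$. Now $G(B\otimes_VK)_\QQ$ is spanned by graded modules, and each of these has a graded $V$-flat model. Hence the class of $\tM\otimes_V\kappa$ is a rational linear combination of the classes of reductions of graded $V$-flat modules. We may therefore assume that $\tM$ is graded.

The scheme $\Proj(B)$ is smooth and projective over $V$, so the sheaf associated to $\tM$ has a finite locally free resolution. By flatness, this restricts to a resolution on each fiber. The Chern characters on the two geometric fibers therefore correspond under specialization, which preserves homological equivalence \cite[Section 20.3]{Fu}. By Theorem \ref{main}(1), the class $\ch_m$ of the sheaf associated to $\tM\otimes_V\overline\kappa$ is a rational linear combination of $h^m$ and of the classes of the liftable $Z_i$. The right side of \eqref{formula} vanishes for $a=h^m$, and the assertion follows.
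\end{proof}

To obtain examples we need non-liftable subvarieties.

\begin{eg}\label{nonliftable}
Van Dobben de Bruyn \cite[Theorem 6.3]{vD} constructed, for every prime $p$, a smooth projective surface $\Sigma$ over $k$ with the following property. If $\kappa$ is an extension field of $k$, then no smooth proper $\kappa$-variety that dominates $\Sigma\otimes_k\kappa$ is the special fiber of a flat proper scheme over a dvr of characteristic zero.

Let $m\geq2$. The variety $\Sigma\times\PP^{m-2}$ is smooth and projective of dimension $m$, so it embeds in $\PP^{2m+1}_k$. Any number $s$ of general translates of the image under $\mathrm{PGL}_{2m+2}(k)$ are pairwise disjoint. Their union is a subscheme $Z$ as in Section 2, and none of its components is liftable.
\end{eg}

The next proposition provides the modules that violate rigidity. Its first paragraph is the construction of small Cohen--Macaulay modules due to Hartshorne and to Peskine and Szpiro; see \cite{Ho2}.

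\begin{prop}\label{nonrigid}
Assume $s\geq2$. Let $E$ be an extension field of $k$, let $g\in I_d\otimes_kE$ define a smooth hypersurface, and put $R_g=E[x]/(g)$. Then there are graded maximal Cohen--Macaulay $R_g$-modules $M$ and $N$ such that, for $j\geq1$, the module $\Tor_j^{R_g}(M,N)$ is zero if and only if $j$ is odd.
\end{prop}

\begin{proof}
By Serre vanishing and duality, there is an $a>0$ such that $H^j(Z,\cO_Z(t))=0$ whenever $0<j<m$ and $|t|\geq a$. Choose a power $q\geq2a$ of $p$. For $i=1,2$, let $\mathcal E_i$ be the direct image of $\cO_{Z_i}(a)$ under the $q$-th power Frobenius map of $Z_i$. It is a vector bundle, and
$$
H^j(Z_i,\mathcal E_i(t))=H^j(Z_i,\cO_{Z_i}(a+tq))=0\qquad(0<j<m,\ t\in\ZZ).
$$
So $M_i=\bigoplus_tH^0(Z_i,\mathcal E_i(t))\otimes_kE$ is a finitely generated Cohen--Macaulay module of dimension $m+1$ over $S=E[x]$. It is annihilated by $I_i$, and hence by $g$.

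The supports of $M_1$ and $M_2$ meet only at the origin, and their dimensions add up to $\dim S$. Since both modules are Cohen--Macaulay, we have $\Tor^S_j(M_1,M_2)=0$ for $j>0$ \cite[Chapter V]{Se}. The change of rings sequence
$$
\Tor^S_j(M_1,M_2)\to\Tor^{R_g}_j(M_1,M_2)\to\Tor^{R_g}_{j-2}(M_1,M_2)\to\Tor^S_{j-1}(M_1,M_2)
$$
now shows that $\Tor^{R_g}_j(M_1,M_2)$ is zero for odd $j$, and is isomorphic to $M_1\otimes_SM_2\neq0$ for even $j\geq 0$. Take for $M$ and $N$ syzygies of $M_1$ and $M_2$ of large even order.
\end{proof}

\begin{cor}\label{examples}
Let $p$ be a prime, let $n\geq5$ be odd, and let $s\geq2$. For all $d\gg0$ there are an algebraically closed field $F$ of characteristic $p$ and a form $f\in F[x_0,\dots,x_n]$ of degree $d$, defining a smooth hypersurface, such that $R=F[x]/(f)$ has the following properties.
\begin{enumerate}
\item The pairing $\theta^R$ has rank at least $s$, and some pair of maximal Cohen--Macaulay $R$-modules is not $\Tor$-rigid.
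\item For every lift $\tf$ of $f$, the hypersurface defined by $\tf$ over $\overline K$ has no non-zero primitive algebraic class.
\item For every lift $\tf$ of $f$, the $\theta$ pairing of $K[x]/(\tf)$ is identically zero, and every pair of finitely generated modules over this ring is $\Tor$-rigid.
\item Every liftable $R$-module $M$ satisfies $\theta^R(M,-)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $Z$ as in Example \ref{nonliftable}, and let $f$ be the generic form through $Z$ of degree $d\geq d(Z)$. Then (1) follows from Theorem \ref{main}(3) and Proposition \ref{nonrigid}. No $Z_i$ is liftable, so (2) follows from Theorem \ref{main}(1), and (4) from Corollary \ref{lattice}. By (2) and \eqref{formula}, $\theta$ vanishes over $\overline K[x]/(\tf)$, and hence over $K[x]/(\tf)$. The last assertion of (3) is then Dao's theorem, in the form given in \cite[Proposition 3.4]{CW}.
\end{proof}

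The conclusion persists if the lift is allowed to have terms of higher degree. The proof uses the main theorem of Celikbas and Walker \cite[Theorem 2.7]{CW}, in the following special case.

\begin{thm}[Celikbas--Walker]\label{cw}
Let $A$ be a Noetherian ring with connected spectrum, let $C$ be a localization of $A[x]$, and let $B=C/(g)$ with $g\in(x)$. Assume that $B$ is flat over $A$, that $B/(x)=A$, and that $B$ is essentially smooth over $A$ at all primes not containing $(x)$. If $M$ and $N$ are finitely generated $A$-flat $B$-modules, then
$$
\theta^{B\otimes_AL}(M\otimes_AL,\,N\otimes_AL)
$$
is the same for all homomorphisms from $A$ to a field $L$.
\end{thm}

\begin{cor}\label{local}
Let $f$ be as in Corollary \ref{examples} and let $V$ be as in Definition \ref{lift}, with $\kappa\supset F$ and uniformizer $\pi$. Let $G\in (x)^d\subset V[x]$ be any polynomial that reduces to $f$, and put $B=V[x]_{(\pi,x)}/(G)$. Then $\theta$ vanishes identically over $B\otimes_VK$. Consequently,
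$$
\theta^{B\otimes_V\kappa}(\tM\otimes_V\kappa,\,\tN\otimes_V\kappa)=0
$$
for all finitely generated $V$-flat $B$-modules $\tM$ and $\tN$.
\end{cor}

\begin{proof}
The part $\tf$ of $G$ of degree $d$ is a lift of $f$. By Nakayama's lemma, the ideal of $V[x]$ generated by $\tf$ and its partial derivatives contains $(x)^j$ for some $j$. Let $J$ be the ideal generated by $G$ and its partial derivatives. Then $(x)^j\subset J+(x)^{j+1}$, so $(x)^j\subset J$ after localizing at $(\pi,x)$. Thus $B$ is essentially smooth over $V$ away from $(x)$. By Theorem \ref{cw}, the second assertion follows from the first.

For the first assertion, note that the origin is an isolated point of the non-smooth locus of $K[x]/(G)$. Choose $u\in K[x]$ that takes the value $1$ at the origin and vanishes on the rest of this locus. Set
$$
R'=K[x][u^{-1}]/(G),\qquad B'=K[t][x][u(tx)^{-1}]/\bigl(t^{-d}G(tx)\bigr).
$$
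It suffices to show that $\theta^{R'}=0$, since $\theta$ is computed at the origin. The algebra $B'$ is flat over $K[t]$ and smooth away from $(x)$. Its fiber at $t=0$ is $K[x]/(\tf)$, and $B'[t^{-1}]\cong R'\otimes_KK[t,t^{-1}]$.

If $M$ is a finitely generated $R'$-module, choose a finitely generated $B'$-submodule of $M\otimes_KK[t,t^{-1}]$ that generates it after inverting $t$. This submodule is flat over $K[t]$, and its fiber at $t=1$ is $M$. By Theorem \ref{cw}, every value of $\theta^{R'}$ is therefore a value of the $\theta$ pairing of $K[x]/(\tf)$. The latter is zero by Corollary \ref{examples}(3).
\end{proof}

\begin{rmk}
The ring-theoretic statement cannot be extended to polynomials with terms of degree less than $d$. For instance, the generic fiber of $\tf+\pi(x_0x_1+\dots+x_{n-1}x_n)$ has a node at the origin when $d\geq3$, and the $\theta$ pairing of an odd-dimensional node is non-zero over an algebraically closed field. We make no claim about lifting modules along such deformations.
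\end{rmk}

\section{Applications to Matrix Factorizations}\label{MF}

Recall from \cite{Ei} that a {\em matrix factorization} of an element $g$ of a ring is a pair $(A,B)$ of square matrices over that ring such that $AB=BA=g\cdot\mathrm{Id}$. Every graded maximal Cohen--Macaulay $R$-module is the cokernel of the first matrix in a matrix factorization of $f$ with homogeneous entries.

\begin{defn}
Let $(A,B)$ be a matrix factorization of a form $f$ over a field of characteristic $p$. A {\em lift} of $(A,B)$ consists of a lift $\tf$ of $f$ over some $V$, together with a matrix factorization $(\widetilde A,\widetilde B)$ of $\tf$ over $V[x]$ that reduces to $(A,B)$.
\end{defn}

The hypothesis of \cite[Corollary 4.5]{CW} is the existence of a lift that has homogeneous entries and is defined over a complete dvr with the given residue field. The conclusion there is that $(-1)^{m+1}\theta(M,M)\geq0$ for $M=\coker(A)$. For the forms constructed above, this hypothesis can hold only when the inequality reads $0\geq0$.

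\begin{cor}\label{mf}
Let $f$ be as in Corollary \ref{examples}. Then $f$ has matrix factorizations $(A,B)$ with homogeneous entries such that $\theta^R(\coker A,\coker A)\neq0$. No matrix factorization of $f$ with $\theta^R(\coker A,-)\neq 0$ has a lift.
\end{cor}

\begin{proof}
For the first assertion, take a syzygy of $R/I_1R$ of large order and apply Theorem \ref{main}(3). For the second, let $(\widetilde A,\widetilde B)$ be a lift of $(A,B)$. The matrix $A$ defines an injective map of free modules over $\kappa[x]$, so $\coker(\widetilde A)$ is flat over $V$. Thus $\coker(A)$ is liftable, and Corollary \ref{examples}(4) applies.
\end{proof}

In particular, the obstruction cannot be removed by taking direct sums of copies of a module, by passing to syzygies, or by replacing the module with any other one of the same class.

We end with a version over finite fields. The degree $d$ in this statement does not depend on the bound $r$.

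\begin{cor}\label{finite}
Let $Z$ be as in Example \ref{nonliftable}, with $s\geq2$, and let $d\geq d(Z)$. For every integer $r$ there is a dense open subset $U_r$ of the affine space $I_d$ such that each form $f_0\in U_r(\overline\FF_p)$ has the following properties.
\begin{enumerate}
\item It defines a smooth hypersurface, the $\theta$ pairing of $k[x]/(f_0)$ has rank at least $s$, and $\Tor$-rigidity fails over this ring.
\item If a matrix factorization $(A,B)$ of $f_0$ has a lift whose size and whose entries' degrees are at most $r$, then $\theta(\coker A,\coker A)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Remarks \ref{smooth} and \ref{anyform} and Proposition \ref{nonrigid}, property (1) holds on a dense open subset of $I_d$.

Let $\cM$ be the affine scheme of finite type over $\QQ$ that parametrizes triples $(g,A,B)$, where $g\in\cV_d$ and $(A,B)$ is a matrix factorization of $g$ whose size and whose entries' degrees are at most $r$. The cokernel of the universal matrix $A$ is flat over $\cM$, since $A$ is injective on each fiber. By Theorem \ref{cw}, the integer $\theta(\coker A,\coker A)$ is constant on each connected component of $\cM$. Let $\cM'$ be the union of the components on which it is non-zero. Let $Y$ be the closure of the image of $\cM'$ in the affine space over $\ZZ$ of all forms of degree $d$.

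We claim that the point determined by the generic form $f$ through $Z$ is not in $Y$. Otherwise it is a specialization of the image of a generic point $\xi$ of $\cM'$. By \cite[II.7.1.7]{EGA}, this specialization is realized by a dvr whose field of fractions is the residue field of $\xi$. After enlarging the residue field of this dvr so that it contains $F$, we obtain a lift $\tf$ of $f$ such that $\theta$ is non-zero over $K[x]/(\tf)$. This contradicts Corollary \ref{examples}(3), and proves the claim.

Let $U_r$ be the set of smooth members of $I_d$ that do not map to $Y$. It is open, and it is dense by the claim. Let $f_0\in U_r(k)$, and let $(\tf_0,\widetilde A,\widetilde B)$ be a lift as in (2). It defines a $K$-point of $\cM$. This point is not in $\cM'$, because $\tf_0$ specializes to $f_0$ and $Y$ is closed. So the self-pairing of $\coker(\widetilde A)$ is zero on the generic fiber. By Theorem \ref{cw}, it is also zero on the special fiber.
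\end{proof}

We do not know whether the sets $U_r$ have a common point over $\overline\FF_p$.

\end{document}
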